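# ROBUST LOT SIZING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a firm that pays a fixed cost for every order and faces arbitrarily correlated demand. It sees its current demand forecast but does not know how that forecast will be revised. We compare it with an optimal firm that knows the law of the revisions. To our knowledge, the best guarantees to date are a factor of 3 without order capacities (Levi and Shi, 2013) and 4 with them (Shi, Zhang, Chao and Levi, 2014), both for randomized policies. We show that the factor 3 is (i) *beatable*: a randomized rule guarantees $1/(1-e^{-1/2})<2.542$ without capacities; (ii) *attainable without randomization*, even with a capacity; and (iii) *optimal among deterministic rules* when shortage costs may be any nondecreasing function. Randomization is *necessary* for (i) even with linear costs, where no deterministic rule beats $(3+\sqrt5)/2\approx2.618$. No randomized rule beats 2.

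## 1. Introduction

When Joseph filled the granaries of Egypt, he had an unusual advantage. Pharaoh's dreams had announced seven fat years and seven lean ones, and the announcement was never revised (Genesis 41). Harris (1913), asking how many parts a factory should make at once, also took demand as known. Scarf (1960) let it be random, but independent across periods. Today's firms work with forecasts that are revised again and again. How much should they order when they cannot say what they will learn next?

Three features make this hard:

1. **Scale economies.** Every order carries a fixed cost.
2. **Irreversibility.** Stock cannot be sent back.
3. **Learning.** The value of waiting depends on when uncertainty will be resolved, and a forecast of demand does not reveal this.

We call a rule *forecast-based* if it uses only the conditional distributions of demand seen so far. The cost-balancing policies of inventory theory are of this kind. Levi and Shi (2013) gave a randomized one whose expected cost is at most three times the optimum. Shi, Zhang, Chao and Levi (2014) obtained a factor of four under an order capacity. Their work left open whether these constants can be lowered, whether randomization is needed, and what the limits of such rules are.

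**Outline of results.**

*Beating three.* Our *gradual rule* maintains a probability distribution over stock levels and shifts it upward as expected shortages accumulate. Without a capacity it guarantees $1/(1-e^{-1/2})$ (Theorem 1).

*The deterministic optimum.* Our *meter rule* is deterministic and guarantees 3, with or without a capacity (Theorem 2). Both rules allow arbitrary nondecreasing holding and shortage costs. On that class, no deterministic forecast-based rule does better than 3 (Theorem 3).

*The limits of forecasts.* With linear costs and no capacity, deterministic rules cannot beat $(3+\sqrt5)/2$ and randomized rules cannot beat 2 (Theorem 4). So in the classical model the gradual rule has a better guarantee than every deterministic forecast-based rule.

| Rules | Previous guarantee | New guarantee | Lower bound |
|---|---|---|---|
| Randomized, no capacity | 3 | 2.542 | 2 |
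| Randomized, any capacity | 4 | 3 | 2 |
| Deterministic, linear costs | none known to us | 3 | 2.618 |
| Deterministic, general costs | none known to us | **3** | **3** |

The last row is settled exactly. We do not close the gaps in the other three.

**Related literature.** Evolving forecasts are modeled by Heath and Jackson (1994) and Gallego and Özer (2001), among others. Levi, Pál, Roundy and Shmoys (2007) introduced the marginal accounting of holding costs that we use. They obtained a factor 2 without fixed costs, and a deterministic factor 3 with fixed costs when the current period's demand is known before ordering. The meter rule adopts their idea of balancing three costs. Its treatment of capacity builds on the forced-backlog accounting of Levi, Roundy, Shmoys and Truong (2008).

The exponential update in the gradual rule comes from randomized ski rental (Karlin, Manasse, McGeoch and Owicki, 1994; Buchbinder and Naor, 2009). Ma and Tzamos (2023) solve ski rental when the price is a supermartingale of unknown law, against a benchmark that knows the law. We use the same kind of benchmark, but have many purchases linked by a fixed cost. In online lot sizing without probabilistic forecasts, van den Heuvel and Wagelmans (2010) prove lower bounds by ending the demand stream at an adversarial date, as we do in Theorem 4. The constant $(3+\sqrt5)/2$ appears as an upper bound in a different online model (Shmoys, Suriyanarayana and Umboh, 2026).

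Guarantees over all learning processes are studied in pricing by Libgober and Mu (2021) and in regulation by Koh and Sanguanmoo (2024). The latter identify worst cases in which news is either conclusive or absent. Our lower bounds use processes of that form.

## 2. Model

**2.1 Demand.** Orders are placed in periods $t=1,\dots,T$. Cumulative demand is a random nondecreasing sequence $S=(S_1,\dots,S_T)$ in $\{0,\dots,N\}$, with an arbitrary joint law. Here $S_t$ is the demand that the orders of periods $1,\dots,t$ must meet. With a lead time $L$, it is total demand through period $t+L$. Unmet demand is backlogged.

**2.2 Learning.** A *learning process* is a filtration $\mathcal F=(\mathcal F_t)_t$, where $\mathcal F_t$ is the information available when the period-$t$ order is placed. The *forecast* $\pi_t$ is the conditional law of $S$ given $\mathcal F_t$, and $\pi_0$ is the prior. Our upper bounds hold for every filtration. Our lower bounds use zero lead time, with past demand observed.

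**2.3 Costs.** A *policy* is an adapted integer sequence $0=y_0\le y_1\le\dots\le y_T\le N$ of cumulative orders with $y_t-y_{t-1}\le u$. The capacity $u$ is a positive integer, and $u=N$ means no capacity. The cost is

$$C(y)=\sum_{t=1}^T\Big[K\,\mathbf 1\{y_t>y_{t-1}\}+h_t\big((y_t-S_t)^+\big)+b_t\big((S_t-y_t)^+\big)\Big].$$

The fixed cost $K$ is positive. The holding costs $h_t$ and shortage costs $b_t$ are nondecreasing and vanish at zero. Costs are *linear* if all these functions are linear. Write $\mathrm{OPT}=\inf_y\mathbb E\,C(y)$.

**2.4 Forecast-based rules.** A *rule* chooses a feasible $y_t$ as a function of the parameters $(T,N,u,K,h,b)$ and the forecasts $\pi_0,\dots,\pi_t$. A randomized rule may also use an independent random seed.

**Definition 1.** A rule *guarantees* $\rho$ on a class of parameters if its expected cost is at most $\rho\cdot\mathrm{OPT}$ for all parameters in the class, all priors and all learning processes.

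**2.5 Marginal costs.** Number the units $v=1,\dots,N$ in order of purchase. In period $t$, the costs of having and of lacking unit $v$ are

$$\eta_t(v)=h_t((v-S_t)^+)-h_t((v-1-S_t)^+),$$
$$\beta_t(v)=b_t((S_t-v+1)^+)-b_t((S_t-v)^+).$$

Both are nonnegative. The holding cost in period $t$ is $\sum_{v\le y_t}\eta_t(v)$, and the shortage cost is $\sum_{v>y_t}\beta_t(v)$. For real $x\in(0,N]$ and $s\ge t$, define

$$H_t(x)=\mathbb E\Big[\sum_{r\ge t}\eta_r(\lceil x\rceil)\,\Big|\,\mathcal F_t\Big],\qquad H_t[x,x']=\int_x^{x'}H_t,\qquad B_{t,s}(v)=\mathbb E[\beta_s(v)\mid\mathcal F_t].$$

These depend only on $\pi_t$. We call $H_t(x)$ the *price* of unit $x$, since it is the expected holding cost that buying the unit now will cause. Prices are supermartingales:

$$\mathbb E[H_{t+1}(x)\mid\mathcal F_t]\le H_t(x).\tag{1}$$

Both of our rules track a real level $z$, initially 0, which may rise several times within a period. If $z_t$ is its final value in period $t$, the rule places a single order up to $y_t=\lfloor z_t\rfloor$.

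## 3. Robust ordering with and without randomization

**3.1 Beating three.** Let $c=1/(1-e^{-1/2})$.

**Definition 2 (Gradual rule).** Alongside $z$, keep its distribution $p$ over the rule's own coin tosses, and write $P(x)=p([x,N])$. In period $t$, go through $v=1,\dots,N$. Whenever $q:=P(v)<1$, perform the following *step*.

1. Set $a=B_{t,t}(v)$ and
$$v^+=\max\{x\in[v,N]:H_t[v,x]\le K\},\qquad G=\frac1{1-q}\int_{[0,v)}H_t[x,v]\,p(dx).$$
2. Define $q'\in[q,1]$ by
$$c-1+q'=\min\big\{c,\ (c-1+q)\,e^{a/(2K+G)}\big\}.$$
3. If $z<v$, move $z$ to $v^+$ with probability $\lambda=(q'-q)/(1-q)$. Update $p$ accordingly.

Thus the risk of lacking unit $v$ raises the probability of owning it from $q$ to $q'$. When the rule does buy that unit, it also buys up to $K$ worth of later units.

**Theorem 1.** *Without a capacity, the gradual rule guarantees $c=1/(1-e^{-1/2})$.*

Full proofs for this section are in Appendix A. The argument has two parts.

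*Step 1: Deposits.* Fix a benchmark policy. Whenever it orders, it deposits $c$ times the fixed cost and $c$ times the price of each unit it buys. The deposit on a unit is revalued as that unit's price moves. By (1), revaluation creates no money on average, whatever the learning process.

*Step 2: Withdrawals.* If the benchmark lacks unit $v$, its own shortage cost pays for the step at $v$. Otherwise the step is paid from deposits. We draw on the fixed-cost deposit if the benchmark's level lies in $[v,v^+]$, and on the deposits for the extra units if it lies higher. The deposits suffice when $2\ln\frac{c}{c-1}\le1$. ◇

**3.2 Determinism and capacity.** With a capacity, ordering too little today can make a later shortage unavoidable. Call a pair $(s,v)$ a *claim*. A policy pays $\beta_s(v)$ on it if $y_s<v$. In period $t\le s$, the claim is *exposed* at level $x$ if

$$x<m_t(s,v):=v-u(s-t).$$

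If a claim is exposed at $y_t$, the policy $y$ will pay it. Claims with $v>us$ are *unavoidable*: every policy pays them.

**Definition 3 (Meter rule).** Give unavoidable claims weight 0 and all others weight 1. Start a meter at $A=0$. Weights and meter carry over between periods. In period $t$, put $\bar z_t=\min\{z_{t-1}+u,N\}$. While some claim $(s,v)$ with $s\ge t$ has positive weight and is exposed at $z$, take the lexicographically first one and do the following.

1. Remove from its weight the largest available amount $\delta$ with $A+\delta B_{t,s}(v)\le K$. Add $\delta B_{t,s}(v)$ to $A$.
2. If $A=K$, reset $A$ to 0 and *raise* $z$ to the largest $z'\in[z,\bar z_t]$ with $H_t[z,z']\le K$.

**Theorem 2.** *For every capacity, the meter rule guarantees 3.*

*Step 1: The meter bounds the rule.* The rule's fixed costs, holding costs and avoidable shortage costs are each at most the total amount metered, in expectation.

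*Step 2: The benchmark pays for the meter.* For each turn of the meter, the benchmark pays the same claims, holds the same units, or places an order of its own. The meter also counts shortages that the rule goes on to avert. The weights ensure that a claim threatened in many periods is counted at most once in total. ◇

## 4. The limits of forecasts

Our lower bounds fix the law of demand and let nature choose only when information arrives. Full proofs are in Appendix B.

**Theorem 3.** *No deterministic rule guarantees less than 3. This holds with no capacity, linear holding costs, and a fixed charge for each period with a shortage.*

Theorems 2 and 3 together give the exact value.

**Corollary 1.** *With nondecreasing holding and shortage costs, the best guarantee of a deterministic forecast-based rule is 3, with or without capacities.*

**The form of the worst case.** Stock comes in blocks, each with a small risk of never being sold. In every period, nature reveals whether the first block that the rule lacks will be sold, and leaves open a small risk that this block is needed at once. Later blocks stay risky.

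The rule therefore pays for waiting, for ordering and for buying ahead. A firm that knows the learning process can choose to pay only one of these bills. It can always wait, buy each block as it becomes safe, or buy everything at the start. The smallest bill is at most a third of the sum.

**Linear costs.** Substantial lower bounds remain in the classical model.

**Theorem 4.** *With linear costs and no capacity:*

*(i) no randomized rule guarantees less than 2;*

*(ii) no deterministic rule guarantees less than $(3+\sqrt5)/2$.*

Here nature first threatens a mild shortage and then a sequence of severe ones. At a date that the rule cannot predict, all uncertainty is resolved.

## 5. Implications and extensions

**The value of modeling forecast revisions.** A firm might invest in learning how its forecasts evolve. Without a capacity, Theorems 1 and 4 show that the worst-case factor saved by this knowledge lies between 2 and 2.542.

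**Extensions.** The proofs of Theorems 1 and 2 use only that $\eta$ and $\beta$ are nonnegative and bounded. This gives the following variants.

1. **Initial stock and unit costs.** Initial stock shifts $S$ and adds a nonnegative cost common to all policies. Nonincreasing unit costs $k_t\ge0$ are covered by adding $k_t-k_{t+1}$ to $\eta_t$, with $k_{T+1}=0$.
2. **Discounting.** Theorem 1 holds for nonincreasing fixed costs $K_t>0$. Use $K_t$ in period $t$, both in the rule and in the potential (2). A fall in $K_t$ only lowers the potential.
3. **Divisible demand.** Suppose costs are linear, orders are real, and demand is real with finite mean. Replace $(S_t-y)^+$ by $\varepsilon\sum_v\mathbf 1\{y<v\le S_t\}$, where $v$ runs over $\{\varepsilon,2\varepsilon,\dots,N\}$. The error is at most $\varepsilon+(S_t-N)^+$. Both proofs apply to real thresholds and real benchmark levels, with no rounding of $z$. Both guarantees therefore hold up to an arbitrarily small additive term.

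## 6. Conclusion

A deterministic firm that knows only its forecasts can come within a factor of three of the optimum, even under a capacity, and in general it can do no better. Without a capacity, randomization lowers the factor to $1/(1-e^{-1/2})$. The best randomized constant remains open, as does the best deterministic constant for linear costs.

## Appendix A. Proofs of results in Section 3

### A.1 Preliminaries

**Lemma 1.** *Let $0=z_0\le\dots\le z_T\le N$ be real levels with increments at most $u$, where $z_t$ depends only on $\mathcal F_t$ and an independent seed. Then $y=\lfloor z\rfloor$ is feasible and orders only when $z$ rises. Moreover:*

*(i) its shortage cost in period $t$ is $\sum_{v>z_t}\beta_t(v)$;*

*(ii) its expected holding cost is at most $\mathbb E\sum_tH_t[z_{t-1},z_t]$, with equality if $z$ is integer;*

*(iii) the expected holding cost of any policy $y^*$ is at least*
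$$\mathbb E\sum_t\int_{z_{t-1}}^{z_t}\mathbf 1\{x\le y_t^*\}H_t(x)\,dx.$$

*Proof.* Feasibility holds because $u$ is an integer. Part (i) holds because an integer exceeds $\lfloor z_t\rfloor$ exactly when it exceeds $z_t$.

In (ii) and (iii), the domain of the $t$-th integral is determined by $\mathcal F_t$ and the seed. We may therefore replace $H_t(x)$ by $\sum_{r\ge t}\eta_r(\lceil x\rceil)$ inside the expectation. The sum in (ii) becomes $\sum_r\int_0^{z_r}\eta_r(\lceil x\rceil)\,dx$, which proves (ii). In (iii), the intervals are disjoint and $y_t^*\le y_r^*$ for $r\ge t$. So the sum is at most $\sum_r\int_0^{y_r^*}\eta_r(\lceil x\rceil)\,dx$. ∎

### A.2 Proof of Theorem 1

For $q\in[0,1]$, let

$$f(q)=2c\ln\frac{c}{c-1+q}.$$

This function is convex, with $f'\le-2$ and $f(1)=0$. Since $c/(c-1)=e^{1/2}$, we have $f(0)=c$. Define the potential

$$\Phi_t(p,y)=Kf(P(y))+\int_0^yH_t(x)f(P(x))\,dx\ \ge0.\tag{2}$$

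To a step, with the notation of Definition 2, assign the *charge*

$$\Gamma=(q'-q)(2K+G)+a(1-q').$$

**Lemma 2.** *If the step at $v$ in period $t$ changes $p$ to $p'$, then for every $y\in[0,N]$,*

$$\Gamma+\Phi_t(p',y)-\Phi_t(p,y)\le c\,a\,\mathbf 1\{y<v\}.$$

*Proof.* Put

$$\delta=q'-q,\qquad \ell=\ln\frac{c-1+q'}{c-1+q},\qquad \xi=(2K+G)\ell.$$

Then $\delta/(c-1+q')\le\ell\le\delta/(c-1)$. Also $\xi\le a$, with equality unless $q'=1$. Hence $a(1-q')=\xi(1-q')$, and

$$\Gamma\le(c-1+q')\xi+(1-q')\xi=c\,\xi.\tag{3}$$

The step raises $P(x)$ by $\lambda\,p([0,x))$ for $x<v$ and by $\delta$ for $x\in[v,v^+]$. It leaves $P(x)$ unchanged for $x>v^+$. So no term of (2) increases. If $y<v$, the lemma follows from (3) and $\xi\le a$.

Suppose $y\ge v$. Since $f'\le-2$, the integral over $(0,v)$ in (2) falls by at least

$$2\lambda\int_0^vH_t(x)\,p([0,x))\,dx=2\lambda(1-q)G=2\delta G\ge2(c-1)\ell G\ge c\ell G.$$

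The first equality is Fubini's theorem, and the last inequality uses $c\ge2$.

For $x\in[v,v^+]$ we have $P(x)\le q$. By convexity, $f(P(x))$ falls by at least $f(q)-f(q')=2c\ell$. There are two cases.

- If $y\le v^+$, the term $Kf(P(y))$ falls by at least $2c\ell K$.
- If $y>v^+$, then $v^+<N$, so $H_t[v,v^+]=K$. The integral over $[v,v^+]$ falls by at least $2c\ell K$.

In either case the potential falls by at least $c\ell(2K+G)=c\xi\ge\Gamma$. ∎

*Step 1: Charges cover the rule's cost.* Condition on the forecasts. A step moves $z$ with probability $q'-q$. Given a move, the expected price of the interval crossed is $G+H_t[v,v^+]\le G+K$, and the move causes at most one fixed cost.

Levels never fall, so unit $v$ is missing at the end of the period with probability at most $1-q'$. If there is no step at $v$, the unit is present with probability one. By Lemma 1, the rule's expected cost is at most $\mathbb E\sum_t\Gamma_t$, where $\Gamma_t$ is the total charge in period $t$.

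*Step 2: The benchmark covers the charges.* Fix a policy $y^*$. Let $p_t$ be the distribution at the end of period $t$, which is $\mathcal F_t$-measurable. Summing Lemma 2 with $y=y_t^*$ over the steps of period $t$ gives

$$\Gamma_t+\Phi_t(p_t,y_t^*)\le\Phi_t(p_{t-1},y_t^*)+c\sum_{v>y_t^*}B_{t,t}(v).$$

Since $0\le f\le c$,

$$\Phi_t(p_{t-1},y_t^*)\le\Phi_t(p_{t-1},y_{t-1}^*)+cK\,\mathbf 1\{y_t^*>y_{t-1}^*\}+cH_t[y_{t-1}^*,y_t^*].$$

For $t\ge2$, the quantity $\Phi_t(p_{t-1},y_{t-1}^*)$ is affine in $H_t$, with nonnegative $\mathcal F_{t-1}$-measurable coefficients. So (1) gives

$$\mathbb E\,\Phi_t(p_{t-1},y_{t-1}^*)\le\mathbb E\,\Phi_{t-1}(p_{t-1},y_{t-1}^*).$$

Finally, $\Phi_1(p_0,0)=0$ and $\Phi_T\ge0$. Sum over $t$ and apply Lemma 1(i)–(ii) to $y^*$. This yields $\mathbb E\sum_t\Gamma_t\le c\,\mathbb E\,C(y^*)$. ∎

### A.3 Proof of Theorem 2

*Step 1: The rule is well defined.* At the start of period $t$, every claim with $s\ge t$ and positive weight satisfies $m_{t-1}(s,v)\le z_{t-1}$. For $t=1$ this says that the claim is avoidable. For $t>1$ it is the stopping condition of the previous period. Since also $m_t(s,v)\le N$, we get $m_t(s,v)\le\bar z_t$.

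The loop therefore runs only while $z<\bar z_t$, and every raise is strict. Each pass exhausts a claim or makes a raise. Each raise has price exactly $K$ or reaches $\bar z_t$. So the loop ends.

*Step 2: The rule's cost.* Let $\delta_t(s,v)$ be the weight removed from claim $(s,v)$ in period $t$. It is $\mathcal F_t$-measurable. The total amount metered is

$$M=\sum_t\sum_{s\ge t}\sum_v\delta_t(s,v)B_{t,s}(v).$$

Let $U$ be the expected cost of the unavoidable claims.

There are at most $M/K$ raises, each with price at most $K$. By Lemma 1, expected fixed costs and expected holding costs are each at most $\mathbb EM$.

If the rule pays an avoidable claim $(s,v)$, that claim is exposed at the end of period $s$. Its weight is then zero, so $\sum_t\delta_t(s,v)=1$. Also $\mathbb E[\delta_t(s,v)\beta_s(v)]=\mathbb E[\delta_t(s,v)B_{t,s}(v)]$. Expected shortage costs are therefore at most $U+\mathbb EM$, and

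$$\mathbb E\,C(y)\le U+3\,\mathbb EM.\tag{4}$$

*Step 3: The benchmark's cost.* Fix a policy $y^*$ and let $n^*$ be its number of orders. Define

$$M^{b}=\sum_t\sum_{s\ge t}\sum_v\delta_t(s,v)B_{t,s}(v)\,\mathbf 1\{y_t^*<m_t(s,v)\},$$
$$M^{h}=\sum_t\int_{z_{t-1}}^{z_t}\mathbf 1\{x\le y_t^*\}H_t(x)\,dx.$$

Every claim that contributes to $M^b$ is avoidable, is paid by $y^*$, and has total weight at most one. The coefficient of $B_{t,s}(v)$ is $\mathcal F_t$-measurable. Hence $U+\mathbb EM^b$ is at most the expected shortage cost of $y^*$. By Lemma 1(iii), $\mathbb EM^h$ is at most its expected holding cost.

We now show that on every path

$$M\le M^b+M^h+Kn^*.\tag{5}$$

Split the metering into *turns* at the resets. A complete turn meters exactly $K$ at a constant level $z$. It ends in some period $t$ with a raise from $z$ to $z'$. Exactly one of four cases holds.

(a) $y_t^*\le z$. Since $y^*$ is nondecreasing, each claim metered during the turn was also exposed at the benchmark's level when it was metered. The turn contributes $K$ to $M^b$.

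(b) $z<y_t^*\le z'$. Assign to the turn the interval $(z,z']$. It contains a value taken by $y^*$.

(c) $y_t^*>z'$ and $H_t[z,z']=K$. The raise contributes $K$ to $M^h$.

(d) $y_t^*>z'$ and $H_t[z,z']<K$. Then $z'=\bar z_t<N$, so $z'=z_{t-1}+u$. Assign to the turn the interval $(z_{t-1},z_{t-1}+u]$. The benchmark has passed this interval in increments of at most $u$, so it took a value there. This raise is the last of period $t$, and all earlier raises of that period fall under (c).

The final, incomplete turn meters less than $K$ at level $z_T$. If $y_T^*\le z_T$, its whole amount is counted in $M^b$, as in (a). Otherwise assign to it the interval $(z_T,N]$, which contains $y_T^*$.

The assigned intervals are pairwise disjoint, and each contains a positive value of $y^*$. So there are at most $n^*$ of them, which proves (5). It follows that $U+\mathbb EM\le\mathbb E\,C(y^*)$. With (4), this proves the theorem. ∎

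## Appendix B. Proofs of results in Section 4

### B.1 Proof of Theorem 3

*Step 1: Costs and prior.* Fix an integer $n\ge3$. Set $K=1$, $J=n^2$, $T=n^2+1$ and $\varepsilon=1/(nJT)$. Block $i\in\{1,\dots,J\}$ consists of the units in $(a_{i-1},a_i]$, where $a_0=0$ and $a_i-a_{i-1}=n^{J-i}$. Put $N=u=a_J$.

For $t<T$, let $h_t=0$ and $b_t(x)=\mathbf 1\{x>0\}/(n\varepsilon)$. Let $h_T(x)=x/(n\varepsilon)$ and $b_T=0$. There are three kinds of demand scenario.

- *Obsolete $i$*, for $i\le J$, has probability $\varepsilon n^{i-J}$. Here $S_t=0$ for $t<T$ and $S_T=a_{i-1}$.
- *Rush $(t,i)$*, for $t<T$ and $i\le J$, has probability $\varepsilon$. Here $S_r=a_i\mathbf 1\{r\ge t\}$ for $r<T$ and $S_T=N$.
- *Ordinary* has the remaining probability. Here $S_t=0$ for $t<T$ and $S_T=N$.

The first two kinds have total probability at most $\varepsilon JT=1/n$.

*Step 2: The learning process.* Fix a deterministic rule. We construct decreasing sets $E_t$ of scenarios, each containing the ordinary one. In period $t$, the firm learns the scenario if it lies outside $E_t$, and otherwise learns only that it lies in $E_t$. Let $y_t$ be the rule's level on $E_t$. It is determined by $E_1,\dots,E_t$, so the construction can be recursive.

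As long as $t<T$ and $y_{t-1}<N$, let $i_t=\min\{i:a_i>y_{t-1}\}$. Let $E_t$ consist of

- the ordinary scenario,
- obsolete $i$ for all $i>i_t$,
- rush $(t,i_t)$, and all rushes dated after $t$.

Let $\tau$ be the last period defined in this way. From period $\tau+1$ on, the scenario is known. Past demand is always observed under this filtration.

*Step 3: The rule's cost.* Let $k$ be the number of periods $t\le\tau$ with $y_t\ge a_{i_t}$. Let $j=\max\{i\ge0:a_i\le y_\tau\}$. We bound the three costs in turn.

The rule orders at least $k$ times in the ordinary scenario. So expected fixed costs are at least $(1-1/n)k$.

In each of the other $\tau-k$ periods, it is short in rush $(t,i_t)$. So expected shortage costs are at least $(\tau-k)/n$.

Of the $j$ blocks completed, $j-k$ are completed in a period $t$ in which their index $i$ exceeds $i_t$. For such a block, obsolete $i$ lies in $E_t$. In that scenario at least $n^{J-i}$ units are left over, which contributes at least $1/n$ to the expected cost. So expected holding costs are at least $(j-k)/n$.

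The rule's expected cost $R$ thus satisfies

$$R\ge\Big(1-\frac3n\Big)k+\frac\tau n+\frac jn.\tag{6}$$

Either $\tau=n^2$ or $j=n^2$, so $R\ge n$.

*Step 4: Three benchmarks.* Each of the following policies orders up to $N$ as soon as a rush scenario is revealed. This costs at most $1/n$ in expectation and causes no holding cost.

- *Order nothing else.* The only shortages occur in period $t$ of rush $(t,i_t)$, for $t\le\tau$. Hence $\mathrm{OPT}\le\tau/n+1$.
- *Hold $a_{i_t}$ on $E_t$, for $t\le\tau$.* This takes at most $k+1$ orders and avoids all shortages. In obsolete $i$, the level never exceeds $a_{i-1}$, so nothing is left over. Hence $\mathrm{OPT}\le k+2$.
- *Order $a_{i_\tau}$ in period 1.* This avoids all shortages. In obsolete $i\le i_\tau$, at most $n^{J-i}\cdot n/(n-1)$ units are left over. None are left in other scenarios. Since $i_\tau\le j+1$, we get $\mathrm{OPT}\le2+(j+1)/(n-1)$, and so $j/n\ge(1-1/n)\mathrm{OPT}-2$.

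Substituting into (6) gives $R\ge(3-4/n)\mathrm{OPT}-5$. Since $R\ge n$,

$$R\ge\frac{3n-4}{n+5}\,\mathrm{OPT}.$$

As $R>0$, any guarantee is at least $(3n-4)/(n+5)$. Let $n\to\infty$. ∎

### B.2 Proof of Theorem 4

Fix integers $T>n\ge1$. A *schedule* is an integer sequence $0=y_0\le\dots\le y_T\le T-n$. It is *timely* if $y_t\ge t-n$ for all $t$. Put

$$\kappa_t=n\,\mathbf 1\{y_t>y_{t-1}\}+(y_t-y_{t-1})+\mathbf 1\{t\le n,\ y_t=0\},\qquad C_j=\sum_{t\le j}\kappa_t.$$

**Lemma 3.** *Suppose a rule guarantees $\rho$ for linear costs without a capacity. Then there is a random timely schedule with $\mathbb EC_j\le\rho j$ for all $j\le T$. If the rule is deterministic, the schedule can be taken nonrandom.*

*Proof.* Take $0<\varepsilon<1/T$, $K=n$ and $N=u=T-n$. Let $h_t=0$ for $t<T$ and $h_T(x)=x$. Let $b_t(x)=x/\varepsilon$ for $t\le n$ and $b_t(x)=x/\varepsilon^2$ for $t>n$.

For each $t\le T$, scenario *rush $t$* has probability $\varepsilon$ and consists of a single demand of $\max\{1,t-n\}$ in period $t$. With the remaining probability there is no demand. Under the learning process $\mathcal F^j$, only past demand is observed in periods $1,\dots,j$, and the scenario is known from period $j+1$.

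Consider the policy that orders $(j-n)^+$ units in period 1, and orders up to $N$ once a rush scenario is known. If $j\le n$, its expected shortage cost is $j$. If $j>n$, it is never short, and its first order causes fixed and holding costs of at most $j$. The additional order costs at most $n+N=T$ and has probability at most $\varepsilon T$. So $\mathrm{OPT}\le j+\varepsilon T^2$ under $\mathcal F^j$.

For each seed, let $y$ be the schedule that the rule follows under $\mathcal F^T$ when there is no demand. Under $\mathcal F^j$, the rule also chooses $y_t$ in any period $t\le j$ with no earlier demand, since it has seen the same forecasts. Count fixed and holding costs in the scenario without demand, and the period-$t$ shortage in rush $t$. This gives

$$(1-\varepsilon T)\,\mathbb EC_j\le\rho\,(j+\varepsilon T^2).$$

A schedule that is not timely has expected shortage cost at least $1/\varepsilon$ under $\mathcal F^T$. Such schedules therefore have probability at most $\varepsilon\rho(T+\varepsilon T^2)$.

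There are finitely many schedules, so their distribution converges along some sequence $\varepsilon\to0$. The limit has the required properties, and a limit of point masses is a point mass. ∎

For a timely schedule, let $t_1<t_2<\cdots$ be the order dates and $x_1<x_2<\cdots$ the levels reached. Timeliness gives $t_1\le n+1$. It also gives an order at $t_{k+1}\le x_k+n+1$ whenever that bound lies within the horizon.

**Proof of (i).** We average over $j$, as in Yao (1977).

*Step 1: Weights.* Define

$$W_t=\frac1{n+t-1}\quad(t\le n+1),\qquad W_t=\frac1{2n}\sum_{i=t-n}^{t-1}W_i\quad(t\ge n+2).$$

We have $W_{n+2}\le W_2/2\le W_{n+1}$, and $W_{t+1}-W_t=(W_t-W_{t-n})/(2n)$ for $t\ge n+2$. By induction, $W$ is nonincreasing. Then $W_t\le W_{t-n}/2$ for $t\ge n+2$, so $W$ is summable.

Let $V(x)=\sum_{t>x}W_t$. Summing the recursion over $t\ge n+2$ gives $nV(n+1)=\sum_{i\le n+1}(i-1)W_i$. Hence

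$$nV(0)=\sum_{i\le n+1}(n+i-1)W_i=n+1.$$

Since $W$ is nonincreasing, for all integers $t\ge1$ and $x\ge0$,

$$W_t\,x+V(x)\ge W_t\,(t-1)+V(t-1).\tag{7}$$

*Step 2: Every timely schedule is expensive.* Extend a timely schedule beyond $T$ by ordering one unit in each period. It stays timely, and $\kappa_t=n+1$ for $t>T$.

By (7), periods $1,\dots,t_1$ contribute to $\sum_tW_t\kappa_t$ the amount

$$\sum_{t<t_1}W_t+W_{t_1}(n+x_1)\ge V(0)+W_{t_1}(n+t_1-1)-V(x_1)=V(0)+1-V(x_1).$$

For $k\ge1$, put $t=x_k+n+1$, so that $t\ge t_{k+1}$ and $t\ge n+2$. By (7) and the recursion, order $k+1$ contributes at least

$$W_t(n+x_{k+1}-x_k)\ge2nW_t+V(x_k+n)-V(x_{k+1})=V(x_k)-V(x_{k+1}).$$

These bounds telescope, and $V(x_k)\to0$. So $\sum_{t\ge1}W_t\kappa_t\ge V(0)+1$.

*Step 3: Conclusion.* Take the schedule of Lemma 3. Since $W$ is nonincreasing, summation by parts gives

$$\sum_{t\le T}W_t\,\mathbb E\kappa_t\le\rho\sum_{t\le T}W_t\le\rho V(0).$$

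Thus $V(0)+1\le\rho V(0)+(n+1)V(T)$. Letting $T\to\infty$ gives $\rho\ge1+n/(n+1)$. Letting $n\to\infty$ gives $\rho\ge2$. ∎

**Proof of (ii).** Suppose a deterministic rule guarantees $\rho<(3+\sqrt5)/2$. By (i), $\rho\ge2$, so $0\le\rho-2<1/(\rho-1)$. Choose $n$ with

$$(\rho-2)(n+1)+2<\frac n{\rho-1}.$$

For each $\tau\in\{1,\dots,n+1\}$, define

$$X_0=\tau,\qquad X_k=\rho X_{k-1}-\tau+2-(k-1)n.$$

The differences $d_k=X_k-X_{k-1}$ satisfy $d_{k+1}=\rho d_k-n$ and $d_1=(\rho-2)\tau+2<n/(\rho-1)$. Hence $d_k\to-\infty$ and $X_k\to-\infty$. Choose $T>n$ larger than every term of these $n+1$ sequences.

Take the nonrandom schedule of Lemma 3 and set $\tau=t_1$. Put $e_0=\tau$ and $e_k=x_k+n+1$. We show by induction that, for every $k\ge1$, the $k$-th order exists and $e_k\le X_k$.

We start from $e_0=X_0$. If $e_{k-1}\le X_{k-1}<T$, the $k$-th order occurs at a date $t_k\le e_{k-1}$. Lemma 3 gives

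$$\tau-1+kn+x_k=C_{t_k}\le\rho\,t_k\le\rho X_{k-1},$$

which rearranges to $e_k\le X_k$. But $e_k>0$ for all $k$, while $X_k\to-\infty$. This is a contradiction. ∎
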